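# A short proof that hyperbolic knot complements contain closed quasi-Fuchsian surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Masters and Zhang that every cusped hyperbolic 3-manifold contains a closed immersed quasi-Fuchsian surface. We start from the same two Culler–Shalen surfaces as they do. We use no conservative separability theorem, spider theorem or convex combination theorem, and nothing from the work of Kahn–Marković, Agol or Wise.

## 1. Introduction

**Theorem** (Masters–Zhang). *Let M = ℍ³/Γ be an orientable, non-compact, complete hyperbolic 3-manifold of finite volume. There is a π₁-injective immersion into M of a closed orientable surface of genus at least 2 whose fundamental group maps to a quasi-Fuchsian subgroup of Γ.*

The case of one cusp, that is, of a hyperbolic knot complement in an arbitrary closed orientable 3-manifold, is the main theorem of [MZ1]. The general case is in [MZ2].

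### Previous proofs

Cooper, Long and Reid [CLR] found closed essential surfaces in M, possibly with accidental parabolics. To avoid parabolics, Masters and Zhang glue finite covers of two cusped quasi-Fuchsian surfaces into a convex 3-manifold and show that its boundary is incompressible. Their first paper has 77 pages.

The simplest proof I know of is that of Baker and Cooper [BC3]. It follows the same outline and has four main ingredients:

- a conservative separability theorem [BC2];
- a "spider theorem" deduced from it;
- the convex combination theorem [BC1];
- a geometric analysis of the intersections of the convex pieces.

Cooper–Futer [CF] and Kahn–Wright [KW] prove stronger theorems by heavier methods. The first paper uses the Kahn–Marković theorem together with the machinery of [BC3]. The second extends the dynamical method of Kahn and Marković.

### What is new

Only the proof is new. We never build a convex 3-manifold, compute the fundamental group of a gluing, or show that a prescribed surface is incompressible. There are three simplifications.

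1. **The covers are constructed directly** (Lemma 1). A preliminary homology cover makes the boundary circles come in matching pairs. In that situation one cut-and-paste construction replaces both conservative separability and the spider theorem.
2. **Nothing is glued in dimension three.** We define a Γ-invariant graph and let G be the stabiliser of a component. A short quasiconvexity lemma (Lemma 2) locates the parabolics of G and shows that G has infinite index.
3. **The closed surface comes from homology** (§6). It is a surface of least genus among the homologically non-trivial surfaces without parabolics in ℍ³/G.

The plan of combining covers of two surfaces with different slopes is due to Masters and Zhang. From Baker and Cooper I take the goal of one crossing on each boundary circle, and the observation that a loop missing both surfaces cannot be homotoped into a cusp where they cross. Lemma 1 is a variant of their spider theorem, with an extra hypothesis that makes it easy. Its first step is the completion of a partial cover used by M. Hall and Stallings.

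## 2. Quoted results

Let M₀ be M minus a collection of open horospherical cusp neighbourhoods with disjoint closures. Call a compact connected orientable surface with non-empty boundary, properly embedded in M₀, *quasi-Fuchsian* if:

- it is π₁-injective;
- its group is geometrically finite, with limit set a Jordan curve;
- the parabolic elements of its group are exactly the non-trivial peripheral ones.

Besides the loop theorem, we use the following four facts.

**(A) Two slopes.** *There are properly embedded surfaces S₁, S₂ ⊂ M₀, all of whose components are quasi-Fuchsian, such that on each torus of ∂M₀ both have non-empty boundary and their slopes differ.*

For one cusp this is due to Culler–Shalen [CS] and Cooper–Long [CL, Lemma 2.3], and it is also the starting point of [MZ1]. The version for several cusps, which is not needed for knot complements, is [MZ2, Lemma 2.1].

**(B) Surface groups** (Marden, Thurston, Bonahon [Bon]). *A subgroup of Γ without parabolics that is isomorphic to the group of a closed orientable surface of genus at least 2 is quasi-Fuchsian.* The other possibility in the general theorem, a virtual fibre, cannot occur because M is not compact.

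**(C) Geometrical finiteness** [Bow, SS]. *Let Δ < Γ be non-elementary and geometrically finite, with limit set Λ.*

- *Δ acts cocompactly on the convex hull of Λ minus any Δ-invariant family of disjoint open horoballs, one at each parabolic fixed point of Δ.*
- *The stabiliser in Δ of such a point ξ acts cocompactly on Λ − {ξ}.*
- *The intersection of two geometrically finite subgroups of Γ is finitely generated.*

**(D) Local quasigeodesics** [CDP, Chapter 3]. *There are universal constants L, λ, D with the following property. Suppose x₀, …, xₙ ∈ ℍ³ satisfy*

$$|s-t|-1\le d(x_s,x_t)\le 3|s-t|\qquad\text{whenever } |s-t|\le L .$$

*Then n ≤ λ(d(x₀,xₙ)+1), and the segment [x₀,xₙ] lies within distance D of {x₀, …, xₙ}.*

This is the usual local-to-global principle combined with the Morse lemma.

## 3. Covers with one mark on each boundary circle

Covering spaces may be disconnected.

**Lemma 1.** *Let F be a compact connected orientable surface with boundary circles c₁, c₁′, …, c_k, c_k′, where k ≥ 1. Let Z → F be a covering such that Z has finitely many components, each with finitely generated fundamental group, and ∂Z contains no circle. Let A ⊂ ∂Z be a finite set of* marks*, at most one on each component of ∂Z. Suppose that, for each j, the same positive number of marks lie over c_j and over c_j′.*

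*Then for every compact K with A ⊂ K ⊂ Z there are a finite covering E → F and a map ι: Z → E over F such that ι is injective on K and each boundary circle of E contains exactly one point of ι(A).*

*Proof.* Cut F into a disc along disjoint proper arcs a₁, …, a_m that miss the images of the marks, where a_j joins c_j to c_j′ for j ≤ k. A cover of F is the same thing as a set of copies of this disc, called *tiles*, with the a_j⁺ sides glued bijectively to the a_j⁻ sides for each j.

Call the lifts of a₁, …, a_k *gates*. Each circle of ∂F contains exactly one endpoint of these k arcs. So the gates cut the boundary of a cover into *laps*, each running once around a circle of ∂F. A lap over c_j or c_j′ runs from an a_j⁺ side to an a_j⁻ side.

*Step 1: close up everything except the gates.* Choose a finite union of tiles Z₁ ⊂ Z that contains a neighbourhood of K and meets each component of Z in a connected set carrying its fundamental group. Choose a finite union of tiles Z₂ ⊃ Z₁ containing every lap that meets Z₁.

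In Z₂, unglue all gates except those with tiles of Z₁ on both sides. For each j > k there are equally many free a_j⁺ and a_j⁻ sides; glue them by any bijection. Call the result E₀.

The part of E₀ over ∂F is a union of whole laps. Call its components *rails*. Laps are joined only at gates inside Z₁, and the laps at these gates are the original laps of Z. Hence a rail is either a single new unmarked lap or an interval of ∂Z. In particular, every rail is an arc with at most one mark.

*Step 2: make the rails parallel.* For j ≤ k, let J_j be the set of free a_j⁺ sides of E₀. Following the rails over c_j and over c_j′ gives two bijections f_j and f_j′ from J_j to the set of free a_j⁻ sides. Choose n ≥ 1 with (f_j⁻¹f_j′)ⁿ = id for all j.

Arrange n copies of E₀ in a row, keeping the marks only in the first. For all j ≤ k and u ∈ J_j, glue the side f_j(u) of each copy but the last to the side u of the next copy.

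Consider the two long rails that start at the side u ∈ J_j of the first copy. The one over c_j ends at the side f_j(u) of the last copy. The one over c_j′ ends at

$$f_j'(f_j^{-1}f_j')^{n-1}(u)=f_j(f_j^{-1}f_j')^{n}(u)=f_j(u).$$

So the long rails come in pairs, indexed by J_j, which start on a common side and end on a common side.

*Step 3: close up the rails.* Fix j ≤ k. Let I ⊂ J_j index the pairs whose rail over c_j is marked, and let I′ index those whose rail over c_j′ is marked. By hypothesis |I| = |I′| > 0.

Partition J_j into blocks, each containing exactly one element of I and exactly one element of I′. To do this, make the elements of I ∩ I′ singletons, match I − I′ with I′ − I, and add all remaining elements to any one block. Join the pairs of rails in each block end to start in a single cycle, by gluing the corresponding free sides. Each block yields one circle over c_j and one over c_j′, each with exactly one mark.

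After doing this for every j, no free sides remain, and we have a finite cover E of F. The first copy of E₀ gives a map Z₁ → E over F that is injective on K. By the lifting criterion it extends to Z. ∎

## 4. Unions of convex sets

Balls are closed, and D is the constant in (D).

**Lemma 2.** *For every r > 0 there is ρ ≥ r with the following property. Let C(X), for X ∈ 𝒳, be non-empty closed convex subsets of ℍ³. Suppose 𝒳 has a reflexive symmetric relation, called* linking*, such that:*

- *any two members of 𝒳 are joined by a chain of links;*
- *if X and Y are linked, the closures of C(X) and C(Y) in ℍ³ ∪ ∂ℍ³ meet;*
- *for each ball U of radius ρ, linking is transitive on {X : C(X) meets U}.*

*Let V be the union of the sets C(X). Then:*

*(a) every geodesic segment with endpoints in V lies within distance D of V;*

*(b) if C(X) and C(Y) meet a common ball of radius r, then X and Y are linked.*

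*Proof.* Take ρ = max{r, 3L, 3λ(2r+1)}. Form a graph whose vertices are the pairs (X,x) with x ∈ C(X). Join (X,x) to (Y,y) when X and Y are linked and d(x,y) ≤ 3.

If X and Y are linked, then any (X,x) and (Y,y) are joined by a path of at most d(x,y)+1 edges. Indeed, let ζ be a point common to the two closures. The possibly ideal triangle xyζ is 1-slim, so [x,y] lies within distance 1 of C(X) ∪ C(Y). Divide [x,y] into ⌊d(x,y)⌋+1 equal parts, and move each interior division point a distance at most 1 into C(X) ∪ C(Y). This gives the path. In particular the graph is connected.

Now let (X₀,x₀), …, (Xₙ,xₙ) be a shortest path between any two vertices. If 0 ≤ t−s ≤ ρ/3, then x_s, …, x_t lie in a ball of radius ρ, so X_s and X_t are linked. Since the path is shortest, the previous paragraph gives t−s ≤ d(x_s,x_t)+1. Thus (D) applies, and (a) follows.

For (b), take the endpoints x₀ ∈ C(X) and xₙ ∈ C(Y) in the given ball. Then n ≤ λ(2r+1) ≤ ρ/3, so X₀ = X and Xₙ = Y are linked. ∎

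## 5. The subgroup G

### 5.1 Sheets

Let Ω ⊂ ℍ³ be the preimage of M₀. It is the complement of disjoint open horoballs B_ξ, one for each parabolic fixed point ξ of Γ, and it is contractible. The stabiliser Γ_ξ ≅ ℤ² acts on ∂B_ξ by translations.

Take S₁ and S₂ as in (A), isotoped so that their boundary curves are Euclidean geodesics. Let θ ∈ (0, π/2] be the least angle between ∂S₁ and ∂S₂. Let S be the abstract disjoint union S₁ ⊔ S₂.

For a finite cover E → S, put

$$\tilde E=\{(e,x)\in E\times\Omega : e \text{ and } x \text{ have the same image in } M_0\}.$$

Then Γ acts freely on Ẽ with quotient E. A *sheet* of E is a component X of Ẽ. It has *type* i if it lies over S_i. It is the universal cover of a component of E, and the deck group is its stabiliser Γ_X.

A sheet of type i maps homeomorphically onto a component of the preimage of S_i in Ω. When speaking of distances and intersections we identify a sheet with its image, although different sheets may have the same image. Each compact set meets only finitely many sheets.

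Call ξ a *cusp* of X if X meets ∂B_ξ. In that case X ∩ ∂B_ξ is a single straight line, because the stabilisers in Γ_X of distinct boundary lines do not commute. The group Γ_X ∩ Γ_ξ is generated by a translation along this line, and every parabolic of Γ_X lies in such a group. Two sheets *cross* if they have different types and a common cusp. At each common cusp their boundary lines meet in exactly one point.

Let C(X), the *hull* of X, be the convex hull of the limit set of Γ_X. It depends only on the image of X. We may assume the following, with constants independent of E.

**(H1)** C(X) meets B_ξ only if ξ is a cusp of X.

**(H2)** For each s there is h(s) such that every point of C(X) within distance s of Ω is within distance h(s) of X.

**(H3)** There is a constant w with the following property. Let ξ be a cusp of X, and use upper half-space coordinates with B_ξ = {height > 1}. Then C(X) lies within Euclidean distance w of the vertical plane through X ∩ ∂B_ξ.

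All three follow from (C), applied to the finitely many components of S. The parts of the hulls outside the horoballs at their own cusps project into a compact subset of M. Shrink the cusps of M to miss this set, extending S by vertical annuli. This gives (H1). Cocompactness outside still smaller horoballs gives (H2), and cocompactness on Λ − {ξ} gives (H3).

The rest of this section proves the following.

**Proposition 3.** *There are a subgroup G < Γ of infinite index, and a non-empty G-invariant set 𝒳 of sheets of a finite cover of S, such that:*

*(i) the union of the members of 𝒳 is compact modulo G;*

*(ii) if ξ is a cusp of a member of 𝒳, then it is a cusp of members of both types, and G ∩ Γ_ξ has rank 2;*

*(iii) the fixed point of each parabolic of G is a cusp of a member of 𝒳.*

### 5.2 A graph of sheets

Let F → S be the mod 2 homology cover of each component. Its deck group over a component is (ℤ/2)^b with b ≥ 2, and a boundary circle has cyclic stabiliser. So each circle of ∂S is covered by an even number of circles. They all have the same degree and lie in the same component of F. Pair them off.

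Let Z̃ be the disjoint union of the surfaces P × {Q}, over all ordered pairs (P,Q) of crossing sheets of F. Mark the points (x,Q) ∈ P × {Q} with x ∈ ∂P ∩ ∂Q. Put Z = Z̃/Γ, and let A ⊂ ∂Z be the image of the marked points. Projection to the first factor gives a covering Z → F.

We check the hypotheses of Lemma 1 over each component of F.

- The marks over a circle c ⊂ ∂F correspond to the pairs (p,q) with the same image in M₀, where p ∈ c and q is a point of ∂F of the other type. By (A) their number is finite and positive. It is the same for paired circles.
- Each component of Z contains a mark, so there are finitely many components. Their fundamental groups Γ_P ∩ Γ_Q are finitely generated by (C).
- Γ_P ∩ Γ_Q contains no parabolic, since a non-trivial translation cannot preserve two non-parallel lines. So each boundary line of Z̃ maps homeomorphically onto a component of ∂Z. Hence ∂Z consists of lines, each with at most one mark.

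Let R > 0 be a constant, to be chosen in §5.3. Put

$$\tilde K=\{(x,Q)\in\tilde Z: d(x,Q)\le R\},\qquad K=\tilde K/\Gamma .$$

The set K contains A. It is compact, because F is compact and only finitely many sheets come within distance R of a compact set.

Applying Lemma 1 over each component of F gives a finite cover E → F and a map ι: Z → E. This map lifts to a Γ-equivariant map ι̃: Z̃ → Ẽ that preserves positions in Ω. Since ι is injective on K and Γ acts freely on Ω, the map ι̃ is injective on K̃. It carries P × {Q} onto a sheet of E lying over P, which we call P_Q.

Define a graph 𝒢 whose vertices are the sheets of E, with **an edge between P_Q and Q_P for each crossing pair P, Q**. The group Γ acts on 𝒢, and adjacent sheets cross. The graph has two properties.

**(1)** *For each cusp ξ of a vertex X, the neighbours of X with cusp ξ form exactly one orbit of Γ_X ∩ Γ_ξ.*

**(2)** *No point of X is within distance R of two different neighbours of X.*

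To see this, let X lie over P. Its neighbours are the sheets Q_P for which P_Q = X.

The neighbours with cusp ξ come from the marks of Z̃ that ι̃ sends into the line X ∩ ∂B_ξ. This line covers a circle of ∂E containing exactly one point of ι(A). So the images of these marks form one orbit of Γ_X ∩ Γ_ξ. As ι̃ is equivariant and injective on marks, (1) follows.

If x ∈ X is within distance R of neighbours Q_P and Q′_P, then (x,Q) and (x,Q′) are points of K̃ with the same image. Hence Q = Q′, which proves (2).

**Grids.** A *grid at ξ* is a component of the subgraph of 𝒢 spanned by the sheets with cusp ξ. By (1), a grid contains an edge XY. Let α and β generate Γ_X ∩ Γ_ξ and Γ_Y ∩ Γ_ξ. They are independent translations.

Since α and β commute, αⁱβʲ carries the edge XY to an edge between βʲX and αⁱY. By (1), these sheets have no further neighbours with cusp ξ. So **the grid is the complete bipartite graph on {βʲX : j ∈ ℤ} and {αⁱY : i ∈ ℤ}**.

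Call two sheets of E *linked* if they lie in a common grid. This relation is reflexive and symmetric. Adjacent sheets are linked, and linked sheets of different types are adjacent. The hulls of linked sheets have a common ideal point.

### 5.3 Linking is locally transitive

We now choose R, using only data that do not depend on E.

Fix crossing sheets P, Q of F. Their two limit sets do not cover the sphere at infinity, so there is a point z ∈ ℍ³ with

$$d\big(z,\,C(P)\cup C(Q)\big)>D+1 .$$

Choose r ≥ D+1 so that the ball of radius r about z meets C(P), C(Q) and Ω. Let ρ be given by Lemma 2, and take

$$R>\max\Big\{\,2\rho+2h(2\rho),\ \frac{2w+e^{2\rho}}{\sin\theta}\Big\}.$$

**Lemma 4.** *Let U be a ball of radius ρ. Among the sheets of E whose hulls meet U, linking is transitive. If U meets Ω, each of these sheets is linked to at most one other.*

*Proof.* We first show:

(∗) *If two different sheets Y, Y′ of the same type lie in a grid at ξ, and both hulls meet U, then U ⊂ B_ξ.*

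Use the coordinates of (H3). The sheets Y and Y′ have a common neighbour X in the grid. By (2), their boundary lines on ∂B_ξ meet that of X at points more than R apart in the hyperbolic metric, and hence also in the Euclidean metric. These two parallel lines are therefore more than R sin θ apart. By (H3), the Euclidean distance between C(Y) and C(Y′) exceeds e^{2ρ}. But a ball of radius ρ containing a point of height at most 1 has Euclidean diameter less than e^{2ρ}. This proves (∗).

From now on consider only sheets whose hulls meet U. There are two cases.

*U meets Ω.* By (∗), distinct linked sheets have different types, so they are adjacent. By (H2), each sheet has a point within distance h(2ρ) of U. Any two such points are less than R apart. By (2), each sheet is therefore linked to at most one other. Transitivity follows.

*U lies in a horoball B_ξ.* By (H1), every sheet has cusp ξ, and so lies in exactly one grid at ξ. Linked sheets of different types are adjacent, so they lie in the same grid at ξ. Distinct linked sheets of the same type do too, since by (∗) their common grid can only be at ξ. Thus linking means lying in the same grid at ξ, which is transitive. ∎

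### 5.4 Proof of Proposition 3

Let 𝒳 be the vertex set of the component of 𝒢 containing P_Q and Q_P, for the pair P, Q fixed in §5.3. Let G be its stabiliser in Γ.

Any element of Γ that carries one member of 𝒳 to a member of 𝒳 lies in G. So the quotient by G of the union of the members of 𝒳 in Ẽ is a union of components of E. This gives (i). The description of grids gives (ii), because α and β each fix a member of 𝒳.

By Lemma 4, we may apply Lemma 2 to the hulls of the members of 𝒳. Let V be their union, which is G-invariant, and fix v ∈ V.

Let g ∈ G be parabolic, with fixed point ξ. As n → ∞, the segments [v, gⁿv] go arbitrarily deep into B_ξ. By Lemma 2(a), V meets B_ξ. Now (H1) gives (iii).

It remains to show that G has infinite index. Suppose that X ∈ 𝒳 and that C(X) comes within distance D+1 of z. By Lemma 2(b), X is linked to P_Q. Lemma 4, applied to the ball of radius ρ about z, shows that X is P_Q or Q_P. This contradicts the choice of z. So d(z,V) ≥ D+1.

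By Lemma 2(a), every segment with endpoints in the orbit Gv therefore stays at distance at least 1 from z. If G had finite index, Gv would accumulate at both ends of a geodesic through z, and such segments would pass arbitrarily close to z. Hence the index is infinite. ∎

## 6. Proof of the Theorem

Take G and 𝒳 from Proposition 3, and put W = Ω/G. This is a connected, orientable, aspherical 3-manifold with fundamental group G. It is non-compact, because G has infinite index.

Let Θ ⊂ W be the image of the members of 𝒳. It is compact by (i). Let T be the union of the components of ∂W that meet Θ. By (ii), T is a non-empty finite union of tori.

Choose a compact 3-dimensional submanifold N ⊂ W that is a neighbourhood of Θ ∪ T and misses ∂W − T. Then ∂N = T ⊔ Σ₀, where Σ₀ is a closed orientable surface in the interior of W, disjoint from Θ.

**Σ₀ is homologically non-trivial.** Since W is connected and non-compact, H₃(W,∂W;ℤ/2) = 0. So H₂(∂W;ℤ/2) injects into H₂(W;ℤ/2), and [Σ₀] = [T] ≠ 0.

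**No loop in W − Θ is parabolic.** Suppose some loop is. It lifts to a connected set ℓ ⊂ Ω that misses all members of 𝒳 and is invariant under a parabolic g ∈ G. Let ξ be the fixed point of g. By (iii) and (ii), members of 𝒳 of both types have cusp ξ. Choose one, X, whose boundary line on ∂B_ξ is not parallel to the translation g.

The sheet X is properly embedded in the simply connected manifold Ω, so it separates Ω. The two half-planes of ∂B_ξ − X lie on opposite sides of it.

Join ℓ to a point y ∈ ∂B_ξ by a compact path σ in Ω. The sheets gⁿX are all different, so only finitely many meet σ. For large n, the connected set g⁻ⁿσ ∪ ℓ ∪ gⁿσ therefore misses X. But it contains g⁻ⁿy and gⁿy, which lie on opposite sides of X when n is large. This is a contradiction.

**Minimise the genus.** Consider the closed connected orientable surfaces embedded in the interior of W that are non-zero in H₂(W;ℤ/2) and contain no parabolic loop. Some component of Σ₀ is such a surface. Let Σ be one of least genus.

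If Σ were not π₁-injective, the loop theorem would give a compressing disc. Surgery on this disc produces one or two surfaces of smaller genus, whose classes sum to [Σ]. Every loop on them is homotopic to a loop on Σ, so none is parabolic. One of these surfaces is homologically non-zero, contradicting minimality. So π₁Σ injects into G, and hence into Γ.

The surface Σ is not a sphere, because W is aspherical and [Σ] ≠ 0. It is not a torus, because every ℤ² subgroup of Γ is parabolic. So Σ has genus at least 2, and its group contains no parabolics. By (B), the immersion Σ ⊂ W → M is quasi-Fuchsian. ∎
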